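\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\lmp}[1]{\mathbf{#1}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\Del}{\boldsymbol{\Delta}^1_2}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A Short Proof that the Logical Characterization of Bisimulation
  is Unprovable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S\'anchez Terraf showed that event and state bisimilarity can differ in
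a \emph{labelled Markov process (LMP)} over a separable metrizable space,
and that ZFC cannot prove the logical characterization of state
bisimulation for $\Del$ spaces. We obtain both results from one simple
process. It has a single label, its states form a subset of $[-1,1]$,
and the probability of moving from $x$ into $A$ is the Lebesgue outer
measure of the part of $A$ lying between $0$ and $x$. No theorem on
extension of measures is needed. The failure of semi-pullbacks follows
from the same example.
\end{abstract}

\section{Introduction}
Probabilistic bisimulation, introduced by Larsen and
Skou~\cite{LarsenSkou}, has more than one generalization to continuous
state spaces. For labelled Markov processes (LMP), a \emph{state}
bisimulation is a relation between states, while an \emph{event}
bisimulation is a $\sigma$-algebra. A small modal logic $\calL$
characterizes event bisimilarity over every measurable
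space~\cite{coco}. It also characterizes state bisimilarity when the
space is analytic and the labels are countable~\cite{DEP,coco}.

S\'anchez Terraf~\cite{ST} proved that the hypothesis on the space
cannot be dropped, and that ZFC does not even allow one to relax it to
the second level of the projective hierarchy. He starts from a
nonmeasurable subset of the unit interval, and applies a theorem of
\L{}o\'s and Marczewski~\cite{Los} to extend Lebesgue measure to this set
in two ways. He then adds three states, together with infinitely many
labels whose job is to tell the points of the interval apart. For the
unprovability result the construction is repeated in the square, where a
wellorder of type $\omega_1$ is a nonmeasurable set, and the resulting
space is decomposed as a sum to find its complexity. This is the simplest
proof we know of; the later expositions~\cite{Zhou,Class} use the same
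process and the same extension theorem.

In this paper we replace that construction by a symmetry argument.
Consider the process on $[-1,1]$ that moves from $x$ according to
Lebesgue measure on the segment between $0$ and $x$. The logic sees
$|x|$, which is the total probability of moving, but it cannot see the
sign of $x$. Now discard one point from each irrational pair $\{x,-x\}$.
If the choice is invariant under rational translations, outer measure on
the remaining set is still uniform, so the logic still confuses $1$ with
$-1$. But a state bisimulation can no longer pair an irrational state
with its opposite. The positive irrational states therefore form a
legitimate test, and this test separates $1$ from $-1$.

The plan of looking for a measurable set that is closed under
bisimulation and invisible to the logic comes from~\cite{ST}, as does the
idea of using G\"odel's wellorder. The two tools we use are classical.
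Choosing between $x+\Q$ and $-x+\Q$ is a construction usually attributed
to Sierpi\'nski~\cite{Sierpinski} (see Van Vleck~\cite{VanVleck} for an
earlier splitting of the interval into congruent nonmeasurable sets), and
the measure induced on a nonmeasurable subspace is treated in
Halmos~\cite[\S17]{Halmos}. We prove all that we need about both. Our
contribution is the process that puts them together.

Section~\ref{sec:background} fixes the definitions.
Section~\ref{sec:traces} builds the set of states and computes outer
measure on it. The counterexample occupies
Section~\ref{sec:counterexample}, and in Section~\ref{sec:analysis} we
read the unprovability theorem off its definition.

\section{Background}\label{sec:background}
\subsection{Measurable spaces}
We write $\B(\R)$ for the Borel sets of the line. Every $Y\subseteq\R$ is
a separable metrizable space, with Borel $\sigma$-algebra
$\B(Y)=\{B\cap Y : B\in\B(\R)\}$. We put $-Y:=\{-y:y\in Y\}$, and call
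$Y$ \emph{symmetric} if $Y=-Y$.

Let $m$ be Lebesgue measure and $m_e$ Lebesgue outer measure. The latter
is defined on all subsets of $\R$; it is monotone, countably subadditive,
and invariant under translations and under $x\mapsto -x$. It satisfies
Carath\'eodory's identity
\[
m_e(E)=m_e(E\cap B)+m_e(E\setminus B)
\qquad (E\subseteq\R,\ B\in\B(\R)).
\]
We shall also use that a Borel measure on $\R$ which is finite on bounded
sets is determined by its values on the intervals $[p,q)$ with
$p,q\in\Q$.

\subsection{Labelled Markov Processes}
Our definitions are those of~\cite{coco,ST}. A \emph{Markov kernel} on a
measurable space $\tup{S,\calS}$ is a map $\tau:S\times\calS\to[0,1]$
which is a subprobability measure in its second argument and a measurable
function in its first. An \emph{LMP} consists of a measurable space, its
\emph{base space}, and one Markov kernel for each element of a set of
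labels. One label $a$ will be enough for us, so we state everything for
processes $\tup{S,\calS,\tau}$. (For any other nonempty set of labels,
give all of them the same kernel.)

Given a relation $R$ on $S$, a set $Q$ is \emph{$R$-closed} when $x\in Q$
and $x\mathrel{R}y$ imply $y\in Q$.

\begin{definition}
Let $\tup{S,\calS,\tau}$ be an LMP.
\begin{enumerate}
\item A \emph{state bisimulation} is a symmetric relation $R$ on $S$ such
  that $\tau(x,Q)=\tau(y,Q)$ whenever $x\mathrel{R}y$ and $Q\in\calS$ is
  $R$-closed. Two states are \emph{state-bisimilar} if some state
  bisimulation relates them.
\item An \emph{event bisimulation} is a $\sigma$-algebra
  $\calU\subseteq\calS$ such that $\tau(\cdot,Q)$ is $\calU$-measurable
  for every $Q\in\calU$. Two states are \emph{event-bisimilar} if they
  lie in the same members of some event bisimulation.
\end{enumerate}
\end{definition}

The formulas of $\calL$ are built from $\top$ by conjunction and the
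modalities $\tup{a}_q$, for $q\in\Q\cap[0,1]$. Their meaning is given by
\[
\sem{\top}=S,\qquad
\sem{\varphi\wedge\psi}=\sem{\varphi}\cap\sem{\psi},\qquad
\sem{\tup{a}_q\varphi}=\{x:\tau(x,\sem{\varphi})\geq q\}.
\]
An immediate induction shows that every event bisimulation contains every
$\sem{\varphi}$. Hence event-bisimilar states satisfy the same formulas.
The \emph{logical characterization of state bisimulation} for a class of
LMP is the assertion that, in each process of the class, two states
satisfy the same formulas exactly when they are state-bisimilar.

Finally, a \emph{zig-zag} from $\tup{S,\calS,\tau}$ to
$\tup{S',\calS',\tau'}$ is a measurable surjection $f:S\to S'$ with
$\tau(x,f^{-1}(Q))=\tau'(f(x),Q)$ for all $x\in S$ and $Q\in\calS'$.

\section{Traces of outer measure}\label{sec:traces}
Outer measure becomes additive when it is confined to the Borel sets of a
subspace, however irregular that subspace may be.

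\begin{lemma}\label{l:trace}
For every $Y\subseteq\R$, $m_e$ is a measure on $\B(Y)$.
\end{lemma}
\begin{proof}
Let $A=B\cap Y$ and $A'$ be disjoint members of $\B(Y)$.
Carath\'eodory's identity for $E=A\cup A'$ reads
$m_e(A\cup A')=m_e(A)+m_e(A')$. A finitely additive and countably
subadditive set function on a $\sigma$-algebra is countably additive.
\end{proof}

Fix a wellorder $\preceq$ of $\R$. Let $x^*$ be the $\preceq$-least
element of $x+\Q$, and define
\[
X:=\{x\in\R : x^*\preceq(-x)^*\}.
\]
Then
\begin{equation}\label{eq:X}
X+\Q=X,\qquad X\cup(-X)=\R,\qquad X\cap(-X)=\Q.
\end{equation}
Indeed, adding a rational to $x$ changes neither $x^*$ nor $(-x)^*$; any
two reals are $\preceq$-comparable; and $x^*=(-x)^*$ holds exactly when
$2x\in\Q$.

\begin{lemma}\label{l:uniform}
There is $c\in(0,1]$ such that $m_e(B\cap X)=c\cdot m(B)$ for all
$B\in\B(\R)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:trace}, $\nu(B):=m_e(B\cap X)$ is a Borel measure on
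$\R$. It is invariant under rational translations, because $X$ and $m_e$
are. Let $c:=\nu([0,1))\leq1$. By invariance, every interval
$[\frac kn,\frac{k+1}n)$ has $\nu$-measure $c/n$. So $\nu$ and $c\cdot m$
agree on the intervals $[p,q)$ with $p,q\in\Q$, and are therefore equal.
If $c$ were $0$, then $X$ would be null, and so would $X\cup(-X)=\R$.
\end{proof}

\section{The counterexample}\label{sec:counterexample}
Let $I_x$ be the closed interval with endpoints $0$ and $x$. Define
$\lmp S:=\tup{S,\B(S),\tau}$ by
\[
S:=X\cap[-1,1],\qquad \tau(x,A):=m_e(A\cap I_x).
\]
Note that $1,-1\in S$ by~(\ref{eq:X}). By Lemma~\ref{l:uniform}, for
$x\in S$ and $B\in\B(\R)$,
\begin{equation}\label{eq:tau}
\tau(x,B\cap S)=c\cdot m(B\cap I_x);
\quad\text{in particular,}\quad \tau(x,S)=c\,|x|.
\end{equation}
Thus $\lmp S$ is an LMP: each $\tau(x,\cdot)$ is a measure by
Lemma~\ref{l:trace}, its total mass is at most $1$, and
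$x\mapsto m(B\cap I_x)$ is continuous.

\begin{lemma}\label{l:event}
The states $1$ and $-1$ are event-bisimilar, and hence satisfy the same
formulas.
\end{lemma}
\begin{proof}
Let $\calU:=\{B\cap S : B\in\B(\R)\text{ symmetric}\}$. This is a
sub-$\sigma$-algebra of $\B(S)$ that does not separate $1$ from $-1$. For
symmetric $B$, the continuous function $x\mapsto c\cdot m(B\cap I_x)$ on
$\R$ is even, so its preimages of Borel sets are symmetric Borel sets.
By~(\ref{eq:tau}), $\tau(\cdot,B\cap S)$ is $\calU$-measurable. Hence
$\calU$ is an event bisimulation.
\end{proof}

\begin{theorem}\label{t:main}
The states $1$ and $-1$ are not state-bisimilar. Consequently, event and
state bisimilarity differ in $\lmp S$, and the logical characterization
of state bisimulation fails for LMP with one label over separable
metrizable spaces.
\end{theorem}
\begin{proof}
Let $P\in\B(S)$ be the set of positive irrational states, and let $R$ be
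any state bisimulation. Suppose that $x\in P$ and $x\mathrel{R}y$. Since
$S$ is $R$-closed, $c|x|=\tau(x,S)=\tau(y,S)=c|y|$, and so $y=\pm x$. But
$-x\notin S$, because $X\cap(-X)=\Q$. Hence $y=x$, which shows that $P$
is $R$-closed. By~(\ref{eq:tau}),
\[
\tau(1,P)=c\neq0=\tau(-1,P),
\]
so $R$ does not relate $1$ to $-1$. The remaining assertions follow from
Lemma~\ref{l:event}.
\end{proof}

The same set $P$ yields the categorical results of~\cite{ST}. Recall that
a \emph{semi-pullback} of a cospan
$\lmp S_+\to\lmp T\leftarrow\lmp S_-$ is a span
$\lmp S_+\leftarrow\lmp U\to\lmp S_-$ that completes it to a commutative
square.

\begin{corollary}
The category of LMP with one label and zig-zags does not have
semi-pullbacks, and the relation of being joined by a span of zig-zags is
not transitive.
\end{corollary}
\begin{proof}
Obtain $\lmp S_+$ and $\lmp S_-$ from $\lmp S$ by deleting $-1$ and $1$,
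respectively; points are null, so~(\ref{eq:tau}) holds in both. Let
$\lmp T$ be the LMP on $[0,1]$ with kernel
$(r,B)\mapsto c\cdot m(B\cap I_r)$. By~(\ref{eq:X})
and~(\ref{eq:tau}), $x\mapsto|x|$ is a zig-zag from each of $\lmp S_\pm$
onto $\lmp T$. Together with the identity, it gives a span joining
$\lmp S_\pm$ to $\lmp T$. Both claims will follow if no span joins
$\lmp S_+$ to $\lmp S_-$.

Suppose that $f:\lmp U\to\lmp S_+$ and $g:\lmp U\to\lmp S_-$ are
zig-zags, where $\lmp U$ has state set $U$ and kernel $\rho$. Then
$c|f(u)|=\rho(u,U)=c|g(u)|$ for all $u$, and as before this gives
$f^{-1}(P)=g^{-1}(P)$. Choose $u$ with $f(u)=1$. Then $g(u)=-1$, and
$c=\rho(u,f^{-1}(P))=\rho(u,g^{-1}(P))=0$, a contradiction.
\end{proof}

\section{Complexity of the construction}\label{sec:analysis}
A subset of a Polish space $Z$ is $\Sig$ if it is the projection of a
coanalytic subset of $Z\times Z'$ for some Polish $Z'$. It is $\Del$ if
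both it and its complement are $\Sig$. A measurable space is $\Del$ if it
is isomorphic to such a set with its relative Borel $\sigma$-algebra. We
need two standard facts, on which~\cite{ST} also relies.
\begin{enumerate}
\item The $\Del$ subsets of a Polish space form a $\sigma$-algebra
  containing the Borel sets, and Borel preimages of $\Del$ sets are
  $\Del$ \cite[\S37.A]{Kechris}.
\item (G\"odel.) If ZFC is consistent, so is ZFC${}+V=L$, and this theory
  proves that some wellorder of $\R$ is a $\Del$ subset of $\R^2$
  \cite[Ch.~13 and 25.26--25.28]{Jech}.%
  \footnote{The wellorder is usually given on the Baire space. By the
    first fact, a Borel isomorphism carries it to $\R$.}
\end{enumerate}

\begin{theorem}\label{t:unprovable}
If ZFC is consistent, it does not prove the logical characterization of
state bisimulation for LMP with $\Del$ base spaces, even for a single
label.
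\end{theorem}
\begin{proof}
Assume $V=L$, and take the wellorder $\preceq$ of
Section~\ref{sec:traces} to be $\Del$. We have $x^*\preceq(-x)^*$ exactly
when some element of $x+\Q$ is $\preceq$ all elements of $-x+\Q$. Hence
\[
S=[-1,1]\cap\bigcup_{p\in\Q}\,\bigcap_{q\in\Q}\,
  \{x : x+p\preceq -x+q\}.
\]
Each set in braces is a continuous preimage of $\preceq$, so $S$ is
$\Del$. By Theorem~\ref{t:main}, the logical characterization fails for
$\lmp S$. It is thus refuted in a consistent extension of ZFC.
\end{proof}

\begin{remark}
The construction in~\cite{ST} can start from any nonmeasurable
$W\subseteq(0,1)$. This freedom is not needed for the theorems, but our
argument has it too. Let $W':=(0,1)\setminus W$, and let $H,H'$ be Borel
subsets of $(0,1)$ of least measure containing $W,W'$, respectively. Then
$m_e(B\cap W)=m(B\cap H)$ for Borel $B$, and likewise for $W'$. The set
$C:=H\cap H'$ is not null, since $H\setminus C\subseteq W\subseteq H$.
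Put
\[
S:=(C\cap W)\cup\bigl(-(C\cap W')\bigr)\cup\{1,-1\},\qquad
\tau(x,A):=|x|\cdot m_e(A\cap I_{x/|x|}).
\]
Now $\tau(x,B\cap S)$ equals $|x|\,m(C\cap B)$ for $x>0$ and
$|x|\,m(C\cap(-B))$ for $x<0$, and the only opposite states are $1$ and
$-1$. The proofs of Lemma~\ref{l:event} and Theorem~\ref{t:main} apply
with this formula in place of~(\ref{eq:tau}), with $c:=m(C)$ and
$P:=C\cap W$. If $W$ is $\Del$, so is $S$.
\end{remark}

\section{Conclusions}
One process, defined from an arbitrary wellorder of the reals, gives both
the ZFC counterexample and the unprovability theorem of~\cite{ST}. The
proof uses no extension theorem, no auxiliary states or labels, and no
information on the order type of the wellorder. It never has to show that
a set is nonmeasurable, although $S$ of course is.

Some irregularity of the space is unavoidable: Pachl and S\'anchez
Terraf~\cite{Pachl} extended the positive results to all separable
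universally measurable spaces, and in particular to coanalytic ones. Our
example shows that regularity of the transitions is no substitute for it,
since by~(\ref{eq:tau}) we have $|\tau(x,A)-\tau(y,A)|\leq|x-y|$ for
every measurable $A$.

\end{document}
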